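\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm,bbm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{defin}{Definition}[section]
\newtheorem{rmk}[defin]{Remark}
\newtheorem{cor}[defin]{Corollary}
\newtheorem{lemma}[defin]{Lemma}

\def\mes{\operatorname{mes}}
\def\Res{\operatorname{Res}}

\begin{document}

\title{A short proof of the Shamis--Sodin bound on quantum dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shamis and Sodin proved that a quantum particle on $\mathbb Z^\nu$ stays in a finite volume for a long time if the finite-volume Green functions decay outside a small set of energies. We give a short proof of their theorem. The finite-volume Green functions serve only as test vectors at real energies, and the passage to complex energies is made once, for a bounded analytic function. The argument needs neither Boole's identity, nor the Combes--Thomas estimate, nor contour integration.

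The conclusion is also stronger: it bounds the total probability of escape, on a time interval that does not depend on the number of volumes in the hypothesis.
\end{abstract}

\section{Introduction}

\paragraph{Background} Let $A: \mathbb Z^\nu \to \mathbb R$ be a symmetric kernel, let $V: \mathbb Z^\nu \to \mathbb R$ be a potential, and let $H$ be the self-adjoint operator on $\ell_2(\mathbb Z^\nu)$ given by
\begin{equation}\label{eq:defop}
(H\phi)(w) = \sum_{v \in \mathbb Z^\nu} A(w-v)\phi(v) + V(w)\phi(w)~.
\end{equation}
Our standing assumption is that, for some $\varsigma > 0$,
\begin{equation}\label{eq:assum}
\sum_{w \in \mathbb Z^\nu} |A(w)| e^{\varsigma\|w\|} < \infty~, \quad \|V\|_\infty < \infty~,
\end{equation}
where $\|w\|$ denotes the max-norm. The letters $C, c$ stand for positive constants determined by $\nu$, $\varsigma$ and the two quantities in (\ref{eq:assum}). A particle placed at the origin at time zero is observed at $w$ at time $t$ with probability
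\[ P_t(w) = |e^{itH}(0,w)|^2~. \]
The problem is to show that $P_t$ spreads slowly, using only information on the Green function at fixed energy.

For one-dimensional Schr\"odinger operators, Damanik and Tcheremchantsev \cite{DTch07,DTch08} bounded the spreading in terms of transfer matrices at complex energies. Jitomirskaya and Powell \cite{JP} obtained power-logarithmic bounds on the moments of $P_t$ for ergodic potentials, and Jitomirskaya and Liu \cite{JL} treated long-range operators, still for $\nu = 1$. Shamis and Sodin \cite{SS} found a criterion that works in every dimension and tolerates a small set of energies at which nothing is known. Later, Liu \cite{Liu} gave a different criterion in arbitrary dimension, whose hypothesis limits the number of bad boxes at every energy in an interval covering the spectrum. Liu and Wang \cite{LW} recently showed that the logarithmic scale in phase-uniform bounds is sharp.

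Here we reprove the criterion of Shamis and Sodin, for which the original proof is the only one known to us. That proof continues the entries of the finite-volume Green functions from real to complex energies. These entries have poles on the real axis, and Boole's identity is needed to control them. Several volumes are allowed, so one of them has to be selected by the pigeonhole principle for harmonic measure. The resolvent identity and the Combes--Thomas estimate then lead to infinite volume, and a contour integral, with a second use of the Combes--Thomas estimate, leads to the dynamics.

\medskip\noindent
We pass to infinite volume first. At a good energy, a column of the finite-volume Green function is an approximate solution of the resolvent equation for $H$, and it remains one when the energy is given a tiny imaginary part. Thus a single matrix element of the resolvent of $H$ is small, in the mean square, on most of a horizontal line, regardless of which volume was used at which energy. Above that line the matrix element is bounded, so there are no poles to control. The Poisson--Jensen inequality and Plancherel's theorem finish the proof.

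The idea of suppressing the exceptional energies by the Poisson--Jensen inequality is that of Shamis and Sodin \cite[Lemma 4.1]{SS}, and we keep it; it is a form of the classical two-constants theorem. The use of Plancherel's theorem in quantum dynamics is standard (see Killip--Kiselev--Last \cite{KKL}), and the mean square bound on the resolvent that we need appears, for instance, in Barbaroux--Fischer--M\"uller \cite{BFM}. Discarding the energies near finite-volume eigenvalues is a familiar step of multiscale analysis.

Section~\ref{s:appl} illustrates the result for quasiperiodic operators. The proof occupies Section~\ref{s:proof}, which does not depend on Section~\ref{s:appl} or on any result from \cite{SS}.

\paragraph{The main result} We follow the notation of \cite{SS}. Write $H_\Lambda$ for the restriction of $H$ to a finite set $\Lambda \subset \mathbb Z^\nu$, and put $G_z = (H-z)^{-1}$, $G_{z,\Lambda} = (H_\Lambda - z)^{-1}$. For $\Lambda \ni 0$ and $\epsilon > 0$, the resonant energies are
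\[ \Res^*(\Lambda;\epsilon) = \left\{ E \in \mathbb R \,:\, |G_{E,\Lambda}(0,v)| > \epsilon \text{ and } |A(v-w)| > \epsilon \text{ for some } v \in \Lambda,\, w \notin \Lambda \right\}. \]
It will not matter whether the eigenvalues of $H_\Lambda$ are included. Lebesgue measure is denoted by $\mes$.

\begin{thm}\label{thm}
Let $H$ satisfy (\ref{eq:defop})--(\ref{eq:assum}), let $\Lambda_1, \dots, \Lambda_M \subset \mathbb Z^\nu$ be finite sets containing the origin, and let $\Lambda$ be their union. Suppose that $0 < \epsilon \leq \delta^{16} \leq 1$ and
\begin{equation}\label{eq:assum-thm}
\mes \bigcap_{m=1}^M \Res^*(\Lambda_m;\epsilon) \leq \delta~.
\end{equation}
Then for $0 \leq t \leq \frac{1}{40\delta}|\log\epsilon|$
\begin{equation}\label{eq:thm}
\sum_{w \notin \Lambda} P_t(w) \leq C |\Lambda|^2 \min\left( M^2 \epsilon^{\frac15},\, \epsilon^{\frac{1}{5M}} \right)~.
\end{equation}
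\end{thm}

The theorem of Shamis and Sodin \cite[Theorem 1]{SS} assumes (\ref{eq:assum-thm}) with $0 < \epsilon \leq \delta^{8(\nu+1)M} \leq 1$, and asserts that
\[ P_t(w) \leq C\left[ e^{-c\|w\|}\delta^2 + |\Lambda|^2 \epsilon^{\frac{1}{5M}} \right] \quad \text{for} \quad w \notin \Lambda~, \quad 0 \leq t \leq \frac{1}{40M\delta}|\log\epsilon|~. \]
Since $8(\nu+1)M \geq 16$, it is contained in Theorem~\ref{thm}.

\begin{rmk}\hfill
\begin{enumerate}
\item The proof uses the decay of $A$ only through $\sum_w |A(w)|^{1/10} < \infty$. Hence the theorem also holds for kernels with $|A(w)| = O(\|w\|^{-\beta})$, $\beta > 10\nu$, with $C$ depending on this sum and on $\|V\|_\infty$.
\item We have not optimised the exponents. It is remarked in \cite{SS} that for $M=1$ a change of parameters brings the power of $\epsilon$ close to $2$; our argument does not give that variant.
\end{enumerate}
\end{rmk}

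\section{Irrational shift}\label{s:appl}

Let $F: \mathbb T^k \to \mathbb R$ be a Lipschitz function, and let $\alpha_1, \dots, \alpha_\nu \in \mathbb T^k$. For $\theta \in \mathbb T^k$, let $H_\theta$ be the operator (\ref{eq:defop}) with the potential $V_\theta(w) = F(\theta + w_1\alpha_1 + \cdots + w_\nu\alpha_\nu)$. We add $\theta$ to the notation for the associated objects, and write $\mathbb P$ for the Haar probability measure on $\mathbb T^k$. Inserting Theorem~\ref{thm} into the argument of \cite[Corollary 2.1]{SS} gives a bound on the probability of escape which is uniform in the phase.

\begin{cor}\label{cor:shift}
Let $\Lambda_1, \dots, \Lambda_M$ and $\Lambda$ be as in Theorem~\ref{thm}, and let $0 < \delta \leq 1$ satisfy
\[ \int_{\mathbb R} \mathbb P\Big\{ E \in \bigcap_{m=1}^M \Res^*(\Lambda_m; \delta^{16}; \theta) \Big\}\, dE \leq \delta^{2k+1}~. \]
Then, with $C$ depending also on the Lipschitz constant of $F$,
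\[ \sup_{\theta \in \mathbb T^k} \sum_{w \notin \Lambda} P_{t,\theta}(w) \leq C M^2 |\Lambda|^2 \delta^2~, \quad 0 \leq t \leq \frac1\delta~. \]
\end{cor}

\begin{proof}
We may assume that $\delta \leq e^{-5/2}$; then Theorem~\ref{thm} with $\epsilon = \delta^{16}$ covers the times $t \leq 1/\delta$. By Fubini's theorem and Markov's inequality, the phases violating (\ref{eq:assum-thm}) form a set of measure at most $\delta^{2k}$, which contains no cube of side $2\delta^2$. So every $\theta$ lies within $\delta^2$ of a phase $\theta'$ to which the theorem applies. Since $\|e^{itH_\theta} - e^{itH_{\theta'}}\| \leq t\|V_\theta - V_{\theta'}\|_\infty \leq C\delta$, the square root of the sum in question is at most $CM|\Lambda|\delta^{8/5} + C\delta$.
\end{proof}

\section{Proof of the main theorem}\label{s:proof}

We use the Poisson--Jensen inequality \cite[Chapter II, \S 4]{Gar}: if $f$ is bounded and continuous in $\{\Im z \geq 0\}$ and analytic in $\{\Im z > 0\}$, then for $x \in \mathbb R$ and $y > 0$
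\begin{equation}\label{eq:PJ}
\log|f(x+iy)| \leq \int \log|f(E)|\, d\mu_{x,y}(E)~, \quad d\mu_{x,y}(E) = \frac{y}{\pi}\,\frac{dE}{(E-x)^2+y^2}~.
\end{equation}
Let $e_0$ be the indicator of the origin, and regard $\ell_2(\Lambda)$ as a subspace of $\ell_2(\mathbb Z^\nu)$. The main lemma says that the particle stays in $\Lambda$ if the resolvent equation can be almost solved in $\ell_2(\Lambda)$ at most energies.

\begin{lemma}\label{l:main}
Let $0 \in \Lambda \subset \mathbb Z^\nu$, $0 < \eta \leq \delta$ and $\kappa > 0$. Suppose that for every real $E$ outside a set $S$ with $\mes S \leq \frac32\delta$ there is $\phi \in \ell_2(\Lambda)$ such that
\begin{equation}\label{eq:approx}
\|(H - E - i\eta)\phi - e_0\|_2 \leq \kappa~.
\end{equation}
Then for all $t \geq 0$
\[ \Big[ \sum_{w \notin \Lambda} P_t(w) \Big]^{3/2} \leq \frac{3\|H\|}{2\eta}\, \kappa^{7/4} e^{10\delta t}~. \]
\end{lemma}

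\begin{proof}
We may assume that $\kappa \leq 1$, as $\phi = 0$ satisfies (\ref{eq:approx}) with $\kappa = 1$. Take a unit vector $\xi$ vanishing on $\Lambda$, and set $a(t) = (e^{-itH}\xi)(0)$. Since $H$ is real, $\sum_{w \notin \Lambda} P_t(w)$ is the supremum of $|a(t)|^2$ over such $\xi$, so it suffices to bound $|a(t)|^3$. For $\Im z \geq 0$, let
\[ \psi_z = G_{z+i\eta}\,\xi~, \quad f(z) = \psi_z(0) = i\int_0^\infty e^{izs - \eta s} a(s)\, ds~. \]
The function $f$ is analytic and bounded by $1/\eta$.

The matrix $H$ is symmetric and $(H - E - i\eta)\psi_E = \xi$ vanishes on $\Lambda$. Therefore, for any $\phi \in \ell_2(\Lambda)$,
\[ f(E) = \sum_{u \in \mathbb Z^\nu} \psi_E(u) \big[ e_0 - (H - E - i\eta)\phi \big](u)~. \]
Hence $|f(E)| \leq \kappa\|\psi_E\|_2$ for $E \notin S$, while $|f(E)| \leq \|\psi_E\|_2$ for all $E$.

Take $y = 4\delta$. For every $x$ we have $\mu_{x,y}(S) \leq \frac{\mes S}{\pi y} < \frac18$. By (\ref{eq:PJ}) and the concavity of the logarithm,
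\[ |f(x+iy)|^2 \leq \kappa^{7/4} \exp \int \log \|\psi_E\|_2^2\, d\mu_{x,y}(E) \leq \kappa^{7/4} \int \|\psi_E\|_2^2\, d\mu_{x,y}(E)~. \]
Integrate over $x \in \mathbb R$. Plancherel's theorem on the left, and Fubini's theorem and the spectral theorem on the right, give
\[ 2\pi \int_0^\infty e^{-2(y+\eta)s}|a(s)|^2\, ds \leq \kappa^{7/4} \int_{\mathbb R} \|G_{E+i\eta}\,\xi\|_2^2\, dE = \kappa^{7/4}\, \frac{\pi}{\eta}~. \]
Finally, $a(0) = 0$, $|a'| \leq \|H\|$ and $y + \eta \leq 5\delta$, whence
\[ |a(t)|^3 \leq 3\|H\| \int_0^t |a(s)|^2\, ds \leq \frac{3\|H\|}{2\eta}\, \kappa^{7/4} e^{10\delta t}~. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
Put $n = M|\Lambda|$ and $\eta = \epsilon^{9/10} \leq \delta$. The matrices $H_{\Lambda_1}, \dots, H_{\Lambda_M}$ have at most $n$ eigenvalues in total. Let $S$ be the union of the $\frac{\delta}{4n}$-neighbourhoods of these eigenvalues and of the set in (\ref{eq:assum-thm}), so that $\mes S \leq \frac32\delta$.

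Given $E \notin S$, choose $m$ with $E \notin \Res^*(\Lambda_m;\epsilon)$, and let $\phi = G_{E,\Lambda_m}e_0$, extended by zero. Then $\|\phi\|_2 \leq 4n/\delta$. The vector $r = (H-E)\phi - e_0$ vanishes on $\Lambda_m$, and
\[ r(u) = \sum_{v \in \Lambda_m} A(u-v)\phi(v)~, \quad u \notin \Lambda_m~. \]
By the choice of $m$, in each term either $|\phi(v)| \leq \epsilon$, or $|A(u-v)| \leq \epsilon$ and hence $|A(u-v)| \leq \eta|A(u-v)|^{1/10}$. Thus, pointwise,
\[ |r| \leq \epsilon\, |A| * \mathbbm 1_{\Lambda_m} + \eta\, |A|^{1/10} * |\phi|~. \]
Both $|A|$ and $|A|^{1/10}$ are summable by (\ref{eq:assum}), so
\[ \|(H-E-i\eta)\phi - e_0\|_2 \leq \|r\|_2 + \eta\|\phi\|_2 \leq C\epsilon|\Lambda|^{1/2} + C\eta\|\phi\|_2 \leq C\eta n/\delta~. \]

Apply Lemma~\ref{l:main} with $\kappa = C\eta n/\delta$. Since $\eta^{3/4} = \epsilon^{27/40}$, $\delta^{-7/4} \leq \epsilon^{-1/8}$, and $e^{10\delta t} \leq \epsilon^{-1/4}$ for the times under consideration,
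\[ \Big[ \sum_{w \notin \Lambda} P_t(w) \Big]^{3/2} \leq C n^{7/4} \eta^{3/4} \delta^{-7/4} e^{10\delta t} \leq C n^{7/4} \epsilon^{3/10}~. \]
Raising to the power $2/3$ proves the first bound in (\ref{eq:thm}). For the second, let $q = \epsilon^{1/(5M)}$. If $q \geq 1/2$, the bound is trivial, because the sum is at most $1$. Otherwise it follows from the first bound, as $M^2\epsilon^{1/5} = M^2q^M \leq M^2 2^{1-M} q \leq 3q$.
\end{proof}

\end{document}
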